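\documentclass[reprint,onecolumn]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\opA}{\mathcal{A}}
\newcommand{\opF}{\mathcal{F}}
\newcommand{\opK}{\mathcal{K}}
\newcommand{\Ham}{\mathscr{H}}
\newcommand{\Hs}{\mathscr{H}_{\mathrm{s}}}
\newcommand{\Dg}{\mathscr{D}}
\newcommand{\Ls}{\mathscr{L}}
\newcommand{\Gs}{\mathscr{G}}
\newcommand{\tv}{\mathbf{t}}
\newcommand{\cv}{\mathbf{c}}
\newcommand{\dv}{\mathbf{d}}
\newcommand{\tp}{\mathsf{T}}

\begin{document}

\title{Global connectivity of the Kowalski--Piecuch homotopy in coupled-cluster theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kowalski--Piecuch homotopy links truncated coupled-cluster solutions to exact eigenstates. The known existence theorem treats one state and requires smallness assumptions. We prove a global theorem without these assumptions. After an arbitrarily small one-body perturbation of any Hamiltonian, one arc in the complex parameter plane carries all eigenstates to distinct non-degenerate truncated roots. For CCSD we also determine which roots are reached. For a generic real symmetric two-body Hamiltonian, every eigenstate is connected to every root. For a generic Hermitian one, every injective assignment of roots to eigenstates is realized by an arc, and the monodromy group of the CCSD equations is the full symmetric group. Complex arcs are necessary: along the real interval, the ground-state path diverges for an open set of Hamiltonians.
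\end{abstract}

\maketitle

\section{Introduction}

The truncated coupled-cluster (CC) equations can have far more roots than the Hamiltonian has eigenstates. The study of these roots began with \v{Z}ivkovi\'c and Monkhorst~\cite{ZM}, and Kowalski and Jankowski computed complete solution sets by continuation~\cite{KJ}. Piecuch and Kowalski then introduced the $\beta$-nested equations, which deform one truncation level into another, and used the resulting curves to classify the roots of four-electron models~\cite{PK}. This deformation is now called the Kowalski--Piecuch (KP) homotopy. A truncated root is regarded as physical when the homotopy joins it to a full configuration interaction (FCI) eigenstate.

The rigorous basis for this procedure is an existence theorem of Csirik and Laestadius (Theorem~4.34 in~\cite{CL}), which is one of the central results presented by Faulstich and Laestadius in~\cite{FL}. It provides zeros of the homotopy near one non-degenerate FCI solution. Its hypotheses restrict the coupling between retained and discarded excitations, the size of the discarded amplitudes, and the second derivative of the CC mapping. Like the analyses in~\cite{Schneider,HMW}, it is local. The algebraic approach to CC theory is global, but has concentrated on counting and computing the roots at a fixed truncation level~\cite{FO,FSS,SF,FS,FGNP}. We know of no earlier theorem that connects the levels outside a perturbative regime, or that says which roots can be reached.

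This article addresses both questions, with the homotopy parameter allowed to move in the complex plane.
\begin{enumerate}
\item[(i)] At every truncation rank, for \emph{every} interaction and a generic one-body part, a single arc connects \emph{all} eigenstates to distinct truncated roots. The solution paths are analytic and non-degenerate throughout (Theorem~\ref{thm:exist}).
\item[(ii)] For CC with singles and doubles (CCSD) and a generic real symmetric two-body Hamiltonian, every eigenstate is connected to every root. In the Hermitian case, the endpoints of all eigenstates can be prescribed simultaneously (Theorem~\ref{thm:all}).
\item[(iii)] No such global theorem holds on the real interval $[0,1]$, even for the ground state (Proposition~\ref{prop:real}).
\end{enumerate}
Thus the smallness hypotheses of~\cite{CL,FL} are removed, in exchange for genericity and a complex parameter. Unlike the local theorem, our results do not assert that the two ends of a path are close. Statement (ii) shows that they need not be.

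Several of our tools are classical. We use parameter continuation~\cite{MS,SW}, Thouless' theorem~\cite{Thouless}, the non-crossing mechanism of von Neumann and Wigner~\cite{vNW}, and Harris' method of identifying a monodromy group through double transitivity and a transposition~\cite{Harris}. Complex paths between ground and excited states were exhibited in Hartree--Fock theory by Burton, Thom and Loos~\cite{BTL}. Monodromy over unstructured matrices is used to solve CC equations numerically in~\cite{FSS,SF}. The main difficulty here is that two-body Hamiltonians have few parameters.

Section~\ref{sec:cc} fixes the notation, and Section~\ref{sec:hc} defines connecting arcs. Section~\ref{sec:roots} determines the monodromy of the CCSD equations. Section~\ref{sec:I}, which does not depend on Section~\ref{sec:roots}, proves (i). Section~\ref{sec:II} proves (ii) and (iii), and Section~\ref{sec:disc} discusses consequences and open questions.

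\section{Coupled-cluster theory}\label{sec:cc}

We consider $N$ electrons in $N+M$ spin orbitals, so the FCI space has dimension $D=\binom{N+M}{N}$. The truncation rank satisfies $2\le\rho<\min(N,M)$, and all amplitudes are complex. Indices $i,j,k$ are occupied in the reference $\Phi_0$, and $a,b,e$ are virtual. We use the quasi-particle operators
\[
\xi_a^\dagger=a_a^\dagger,\qquad \xi_i^\dagger=a_i,\qquad \hat n_p=\xi_p^\dagger\xi_p .
\]
A determinant $\Phi_\mu=X_\mu\Phi_0$ is labelled by its set $\mu$ of particles and holes, with $0$ standing for the empty set. Here $X_\mu$ is the ordered product of the $\xi_p^\dagger$, $p\in\mu$, with particles first. Transposes and the bilinear dot product refer to the determinant basis.

We identify an amplitude vector $\tv$ with $T\Phi_0$, where $T=\sum_{\mu\ne0}t_\mu X_\mu$. The amplitude space $\VV$ is the sum of its parts $\VV_k$ of excitation rank $k\geq1$. Write $\VV=\VV^0\oplus\VV^\perp$, where $\VV^0$ contains the ranks up to $\rho$, and let $\Pi,\Pi^0,\Pi^\perp$ be the projections onto these three spaces. The full and truncated CC mappings are
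\[
\opA_H(\tv)=\Pi e^{-T}He^{T}\Phi_0,\qquad \opF_H=\Pi^0\opA_H|_{\VV^0}.
\]
We call the zeros of $\opF_H$ \emph{roots}. A zero is \emph{non-degenerate} if the Jacobian there is invertible. With $E=\Phi_0\cdot He^T\Phi_0$, we have
\begin{equation}\label{eq:unlinked}
(H-E)e^T\Phi_0=e^T\opA_H(\tv).
\end{equation}
The zeros of $\opA_H$ therefore correspond to the eigenstates that overlap $\Phi_0$. At such a zero the Jacobian is $\Pi(e^{-T}He^T-E)|_\VV$, which is invertible exactly when $E$ is algebraically simple.

Let $\Ham$ be the complex span of the identity and the operators $a_p^\dagger a_q$ and $a_p^\dagger a_q^\dagger a_ra_s$. Let $\Hs$ be its subspace of symmetric operators. The Hermitian two-body Hamiltonians are a real form of $\Ham$, and the real symmetric ones are a real form of $\Hs$. \emph{Generic} means outside a proper algebraic subset. A property that is generic in a complex space is generic in each real form, and so holds there almost everywhere.

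We will also need the space $\Dg\subset\Hs$ of diagonal operators
\[
\varepsilon+\sum_p\varepsilon_p\hat n_p+\sum_{p<q}\varepsilon_{pq}\hat n_p\hat n_q .
\]
The eigenvalue $E_\mu$ on $\Phi_\mu$ is a linear form on $\Dg$. We call the hyperplanes $E_\mu=E_\nu$, $\mu\neq\nu$, \emph{walls}. Different unordered pairs give different walls. Indeed, the $\varepsilon_p$ occurring in $E_\mu-E_\nu$ give the symmetric difference of $\mu$ and $\nu$. For $p$ in this difference, say $p\in\mu$, the $\varepsilon_{pq}$ that occur give the other elements of $\mu$. Hence each wall has real points on no other wall. The complement $\Dg^\circ$ of all walls is connected. For $H\in\Dg$ the origin is a root, and its Jacobian is diagonal with entries $E_\mu-E_0$, where $\mu$ has rank between $1$ and $\rho$.

\section{Homotopy continuation}\label{sec:hc}

For $\tv=\tv^0+\tv^\perp$ and $\lambda\in\CC$, the KP homotopy is
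\begin{equation}\label{eq:KP}
\opK_H(\tv,\lambda)=(1-\lambda)\opF_H(\tv^0)+\lambda\Pi^0\opA_H(\tv)+\Pi^\perp\opA_H(\tv).
\end{equation}
This agrees with the definition in~\cite{CL,FL}, because $\Pi^0e^{-T^\perp}=\Pi^0$. At $\lambda=1$ it is the full CC mapping. At $\lambda=0$ it consists of the truncated equations and an auxiliary equation for $\tv^\perp$. The Jacobian is then block triangular, so a non-degenerate zero of $\opK_H(\cdot,0)$ projects to a non-degenerate root.

A smooth simple arc $\gamma:[0,1]\to\CC$ with $\gamma(0)=0$ and $\gamma(1)=1$ is a \emph{connecting arc} for $H$ if there are continuous paths $\tv_{(1)},\dots,\tv_{(D)}:[0,1]\to\VV$ such that
\begin{enumerate}
\item[(a)] $\tv_{(k)}(u)$ is a non-degenerate zero of $\opK_H(\cdot,\gamma(u))$ for all $k$ and $u$;
\item[(b)] the $\tv_{(k)}(1)$ are pairwise distinct, and so represent all $D$ eigenstates;
\item[(c)] the roots $\tv^0_{(k)}(0)$ are pairwise distinct.
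\end{enumerate}
By the implicit function theorem, each path is determined by $\gamma$ and its eigenstate, and extends holomorphically in $\lambda$ to a neighborhood of the arc. The injective map $\tv_{(k)}(1)\mapsto\tv^0_{(k)}(0)$ is the \emph{assignment} of $\gamma$.

We use the parameter continuation theorem in the following form~\cite{MS,SW}. If a square polynomial system depends polynomially on a parameter in a complex affine space, then the number of its non-degenerate zeros is finite and constant on a non-empty Zariski-open set $U$. These zeros form a covering of $U$, and loops in $U$ permute them through the \emph{monodromy group}. This group is transitive exactly when the covering is connected. Removing a proper analytic subset does not disconnect a complex manifold, and loops can be moved off such a subset. In particular, shrinking $U$ does not change the group.

\section{Root structure of the CCSD equations}\label{sec:roots}

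Throughout this section $\rho=2$, all amplitudes lie in $\VV^0=\VV_1\oplus\VV_2$, and $n=\dim\VV^0$.

\begin{theorem}\label{thm:mon}
Let $N,M\ge3$.
\begin{enumerate}
\item[(a)] Over either $\Hs$ or $\Ham$, all CCSD roots of a generic operator are non-degenerate, and the monodromy group acts transitively on them.
\item[(b)] Over $\Ham$, every permutation of the CCSD roots is induced by a loop that returns each FCI eigenvalue to itself.
\end{enumerate}
\end{theorem}

\subsection{The equations as vector fields}

We pass to the CI coordinates $\cv(\tv)=\Pi^0e^T\Phi_0=(\tv_1,\tv_2+\frac12T_1^2\Phi_0)$. This is a polynomial automorphism of $\VV^0$. By Eq.~\eqref{eq:unlinked}, the roots correspond to the zeros of the polynomial vector field
\begin{equation}\label{eq:u}
u_H(\cv)=\Pi^0(H-E)e^T\Phi_0=\Pi^0e^T\opF_H(\tv),
\end{equation}
which is linear in $H$. We view $\cv_k$ as an $\binom Mk\times\binom Nk$ matrix, and call $\cv$ \emph{full} if both matrices have maximal rank.

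Let $\Gs_+$ consist of those $G\in\Ham$ that annihilate $\Phi_0$ and never lower the excitation rank. For these operators $u_G(\cv)=\Pi^0G\cv$. Let $\Gs_-$ be the set of operators $\xi_e^\dagger\xi_i\xi_b\xi_a$. They lower the rank by one and annihilate $\VV_1$, and their transposes lie in $\Gs_+$.

Combinations of $\xi_a^\dagger\xi_b$, $\xi_i^\dagger\xi_j$, and the particle--particle and hole--hole interactions lie in $\Gs_+$ and produce all \emph{Sylvester fields}
\[
(\cv_1,\cv_2)\longmapsto(A_1\cv_1-\cv_1B_1,\;A_2\cv_2-\cv_2B_2).
\]
To see this, choose the one-body terms to obtain $A_1,B_1$. The two-body terms vanish on $\VV_1$ and add arbitrary matrices to $A_2,B_2$. If all four matrices are symmetric, we call the field symmetric, and the operator then lies in $\Hs$. At a full point, the general Sylvester fields take every value in $\VV^0$.

\begin{lemma}\label{lem:syl}
For $C\in\CC^{p\times q}$, let $\mathfrak s(C)=\{AC-CB:A=A^\tp,\ B=B^\tp\}$. If $S\subset\CC^{p\times q}$ is an irreducible variety, then $\dim\mathfrak s(C)\ge\dim S$ for generic $C\in S$. Equality implies that $S$ is the variety $R_r$ of matrices of rank at most $r$, for some $r$.
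\end{lemma}

\begin{proof}
Assume that $\dim\mathfrak s(C)\le\dim S$ generically. Let $m$ be the dimension of the space of symmetric pairs $(A,B)$. The triples $(A,B,C)$ with $AC=CB$ and $C$ generic in $S$ form an irreducible set $Z$ with $\dim Z\ge m$.

Divide the pairs $(A,B)$ into finitely many classes according to their Jordan structures and the pattern of shared eigenvalues. Let $p_{\theta j}$ and $q_{\theta j}$ count the Jordan blocks of $A$ and $B$ with eigenvalue $\theta$ and size at least $j$. We use three facts from Chapters~VIII and~XI of~\cite{Gantmacher}. The solution space of $AC=CB$ has dimension $\kappa=\sum p_{\theta j}q_{\theta j}$. The centralizer of $A$ has dimension $\sum p_{\theta j}^2$. Similar complex symmetric matrices are orthogonally similar.

The map $[A,\cdot]$ exchanges symmetric and skew-symmetric matrices. Its two restrictions are adjoint up to sign for the trace form, so they have equal rank. The orthogonal orbit of $A$ thus has dimension $\frac12(p^2-\sum p_{\theta j}^2)$, and codimension $\frac12\sum(p_{\theta j}+p_{\theta j}^2)$ among symmetric matrices. The same holds for $B$. Allowing one parameter for each distinct eigenvalue, the class of $(A,B)$ has codimension at least
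\[
\kappa+\sum_\theta\Big(\tfrac12\sum_j\big[(p_{\theta j}-q_{\theta j})^2+p_{\theta j}+q_{\theta j}\big]-1\Big).
\]
Each term of the outer sum is non-negative. It vanishes only when $\theta$ has algebraic multiplicity at most one in each matrix.

Since $\dim Z\geq m$, a dense subset of $Z$ lies over a class in which $A$ and $B$ have simple spectra and share, say, $r$ eigenvalues. In orthonormal eigenbases the solutions are $C=\operatorname{diag}(x_1,\dots,x_r,0,\dots)$, so $S\subset R_r$. The class has dimension at most $m-r$. Hence $S$ contains one of these solution spaces entirely, and in particular a matrix $C$ whose $x_l^2$ are distinct and non-zero. For this $C$ and $l<l'\le r$, the entries $A_{ll'}x_{l'}-x_lB_{ll'}$ and $A_{ll'}x_l-x_{l'}B_{ll'}$ are independent. It follows that $\mathfrak s(C)$ consists of all matrices supported on the first $r$ rows and columns. Its dimension is $r(p+q-r)=\dim R_r$. The generic dimension of $\mathfrak s$ on $S$ is at least as large, so $S=R_r$ and equality holds.
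\end{proof}

The next lemma shows that a family of zeros of the expected dimension cannot be confined to special amplitudes.

\begin{lemma}\label{lem:rigid}
Let $H\mapsto v_H$ be a linear map from a finite-dimensional space $\Ls$ to the polynomial vector fields on $\VV^0$. Assume that its image contains the symmetric Sylvester fields. Let $Z$ be an irreducible subvariety of $\{(H,\cv):v_H(\cv)=0\}$ with $\dim Z\ge\dim\Ls$, and let $S$ be the closure of its projection to $\VV^0$. Then $S=\VV^0$ in each of the following cases.
\begin{enumerate}
\item[(i)] The vectors $v_H(0)$ span $\VV^0$.
\item[(ii)] $S\ne\{0\}$, the image contains $\cv\mapsto\Pi^0G\cv$ for every $G\in\Gs_+$, and for every $G\in\Gs_-$ it contains a field that agrees with $G$ on $\VV_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S_k$ be the closure of the projection of $S$ to $\VV_k$, and put $I(\cv)=\{v_H(\cv):H\in\Ls\}$. For generic $\cv\in S$, the fiber of $Z$ has dimension at least $\dim\Ls-\dim S$. Together with Lemma~\ref{lem:syl}, this gives
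\[
\dim I(\cv)\le\dim S\le\dim S_1+\dim S_2\le\dim\mathfrak s(\cv_1)+\dim\mathfrak s(\cv_2)\le\dim I(\cv).
\]
Equality holds throughout. Thus $S=R_{r_1}\times R_{r_2}$ for some $r_1,r_2$, and $I(\cv)=\mathfrak s(\cv_1)\oplus\mathfrak s(\cv_2)$ is its tangent space. Every $v_H$ is tangent to $S$ at generic points. It therefore preserves the ideal of $S$, and its local flow preserves $S$.

In case (i), we compose the flows of $n$ fields that are independent at $0\in S$. This fills a neighborhood of $0$, so $S=\VV^0$.

In case (ii), suppose first that $r_1=0$. Tangency gives $G\cv_2=0$ for all $G\in\Gs_-$ and $\cv_2\in S_2$. This forces $S=\{0\}$, which is excluded. So $r_1>0$. The rank-preserving operators $\xi_a^\dagger\xi_i^\dagger\xi_j\xi_b\in\Gs_+$ span all linear maps of $\VV_1$, and hence $S_1=\VV_1$. The transposes of $\Gs_-$ send some singles to non-zero doubles, so $r_2>0$.

Suppose that $r_2$ is not maximal. Since $N,M\geq3$, we can choose two rows of $\cv_2$, exactly one of which contains $a$, and two columns, exactly one of which contains $i$. Fill this $2\times2$ block with ones, and place $r_2-1$ further ones in distinct new rows and columns. This matrix has rank $r_2$. The flow of $\hat n_a\hat n_i\in\Gs_+$ rescales entries, and it changes exactly one entry of the block. It therefore raises the rank to $r_2+1$, contradicting the invariance of $S$.
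\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mon}(a)]
Let $\Ls$ be $\Hs$ or $\Ham$. For $H=X_\mu+X_\mu^\tp$ with $\mu$ of rank one or two, we have $u_H(0)=\Phi_\mu$. So $H\mapsto u_H(\cv)$ is surjective for $\cv$ in a non-empty Zariski-open set. Over this set, the variety $\{(H,\cv):u_H(\cv)=0\}$ is a vector bundle of total dimension $\dim\Ls$. By Lemma~\ref{lem:rigid}(i), the rest of the variety has smaller dimension. All roots of a generic $H$ therefore lie in the bundle. They are non-degenerate by Sard's theorem, and the irreducibility of the bundle gives transitivity.
\end{proof}

\subsection{The full symmetric group}

\begin{proof}[Proof of Theorem~\ref{thm:mon}(b)]
Put $\Ham_\tv=\{H\in\Ham:\opF_H(\tv)=0\}$. For a singles and doubles cluster operator $X$, the map $\opF_X$ is the constant $X\Phi_0$. Hence $\Ham_\tv$ has codimension $n$ for every $\tv$.

For two amplitude vectors, set $\dv=\cv(\tv'-\tv)$. Conjugation by $e^{T_1}$ is an automorphism of $\Ham$ that translates the argument of $\opF_H$ by $\tv_1$. When $\tv$ is fixed we may therefore assume $\tv_1=0$. In that case $\cv(\tv)=\tv$ and $\cv(\tv')=\tv+\dv$.

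\emph{Step 1: double transitivity.}
Fix $\tv$ with $\tv_1=0$, and consider the fields $v_H(\dv)=u_H(\tv+\dv)$ for $H\in\Ham_\tv$. For $G\in\Gs_+\cup\Gs_-$, subtract from $G$ the cluster operator with amplitudes $\Pi^0G\tv$. If $G\in\Gs_+$, this is a doubles operator, and the resulting field is $\Pi^0G\dv$. If $G\in\Gs_-$, it is a singles operator. The resulting field then agrees with $G$ on $\VV_2$, because $e^{T_2}\Phi_0$ has only even ranks. In both cases the corrected operator lies in $\Ham_\tv$.

By Lemma~\ref{lem:rigid}(ii), the zeros $(H,\dv)$ with $\dv$ neither zero nor full form a set of dimension less than $\dim\Ham_\tv$. Letting $\tv$ vary gives a set of dimension less than $\dim\Ham$. So for generic $H$, any two distinct roots have full $\dv$. When $\dv$ is full, the Sylvester fields show that $\Ham_\tv\cap\Ham_{\tv'}$ has codimension $2n$. The corresponding triples $(H,\tv,\tv')$ thus form a vector bundle over an irreducible base. Hence the monodromy group is transitive on ordered pairs of distinct roots.

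\emph{Step 2: double roots.}
Call $(H,\tv,\ell)$, with $\ell\ne0$, a \emph{fold} if
\begin{equation}\label{eq:fold}
\opF_H(\tv)=0,\qquad \opF_H'(\tv)^\tp\ell=0,
\end{equation}
the kernel of $\opF'_H(\tv)$ is spanned by one vector $\mathbf r$ with $\ell\cdot\opF_H''(\tv)(\mathbf r,\mathbf r)\ne0$, and $H$ has $D$ distinct eigenvalues. Folds form an open subset of the solutions of Eq.~\eqref{eq:fold}. We claim that the pairs $(\tv,\ell)$ occurring in folds contain a non-empty open set.

Choose a double excitation $\mu$, a particle $a\in\mu$, and a single excitation $\nu$ disjoint from $\mu$. Take $H_0\in\Dg$ with $E_\mu=E_0=0$ and on no other wall. For small $\eta\neq0$, put
\[
H_1=H_0+\eta\,\hat n_a(X_\nu+X_\nu^\tp)+X_\mu^\tp .
\]
For every $H\in\Ham_0$ we have $H\Phi_0=E\Phi_0$ and $\opF'_H(0)=\Pi^0(H-E)|_{\VV^0}$. Here $H_1\Phi_0=0$, and $\opF'_{H_1}(0)$ is symmetric with kernel spanned by $\Phi_\mu$. Moreover, $\Phi_\mu\cdot\opF_{H_1}(y\Phi_\mu)=-y^2$. The last term of $H_1$ lowers $\hat n_a$, which the other terms conserve, so it does not affect the spectrum. The term in $\eta$ leaves the eigenvalue of $\Phi_0$ at zero. It couples $\Phi_\mu$ to $X_\nu\Phi_\mu$ in a $2\times2$ block of determinant $-\eta^2$, and so splits the only double eigenvalue of $H_0$. Thus $(H_1,0,\Phi_\mu)$ is a fold.

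Now consider the fields $v_H(\ell)=\opF_H'(0)^\tp\ell$ for $H\in\Ham_0$. For $G\in\Gs_+\cup\Gs_-$ we have $G^\tp\Phi_0=0$ and $v_{G^\tp}=\Pi^0G$. The variety of zeros $(H,\ell)$ is defined by $n$ equations, so a component through $(H_1,\Phi_\mu)$ has dimension at least $\dim\Ham_0$. By Lemma~\ref{lem:rigid}(ii), it contains a fold with $\tv=0$ and full $\ell$. At this $(\tv,\ell)$, cluster operators and Sylvester fields show that the $2n$ linear conditions~\eqref{eq:fold} on $H$ are independent. Every nearby $(\tv,\ell)$ therefore admits a nearby solution $H$, which proves the claim.

\emph{Step 3: an injectivity property.}
Define $\omega(\tv,\ell)\in\Ham^*$ by $H\mapsto\ell\cdot\opF_H(\tv)$. We claim that if $\ell$ is full and $\omega(\tv',\ell')=\omega(\tv,\ell)$, then $(\tv',\ell')=(\tv,\ell)$.

Evaluation on cluster operators gives $\ell'=\ell$. Assume again that $\tv_1=0$. If $G\in\Gs_+$ and $\Pi^0G$ takes values in $\VV_2$, then Eq.~\eqref{eq:u} gives $\opF_G=u_G\circ\cv$. Hence $\ell\cdot\Pi^0G\dv=0$ for all such $G$. The Sylvester fields with $A_1=0$ and $B_1=0$ yield $\ell_2\dv_2^\tp=0$ and $\ell_2^\tp\dv_2=0$. One of $\ell_2,\ell_2^\tp$ is injective, so $\dv_2=0$. Next, the operators $\xi_a^\dagger\xi_b^\dagger\xi_j^\dagger\xi_e$ show that $\ell_2$ annihilates $x\wedge y$ for every $x\in\CC^N$ and every row $y$ of $\dv_1$. The operators $\xi_b^\dagger\xi_i^\dagger\xi_j^\dagger\xi_k$ show the same for $\ell_2^\tp$, $x\in\CC^M$, and the columns of $\dv_1$. Thus $\dv_1=0$ and $\tv'=\tv$.

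\emph{Step 4: a transposition.}
We need a fold at which no other root degenerates or escapes to infinity. Take the closure of the graph of $\tv\mapsto\Ham_\tv$ in the product of $\mathbb P^n$ and the Grassmannian of codimension-$n$ subspaces of $\Ham$. Its part over the hyperplane at infinity is projective of dimension at most $n-1$. Let $L$ range over the subspaces occurring in that part. Then
\[
\Delta_\infty=\bigcup_L L\subset\Ham,\qquad Y_\infty=\bigcup_L L^\perp\subset\Ham^*
\]
are algebraic sets of dimension at most $\dim\Ham-1$ and $2n-1$, respectively. By compactness, the roots stay bounded near any $H\notin\Delta_\infty$.

By Steps 2 and 3, there is a fold with $\ell$ full and $\omega(\tv,\ell)\notin Y_\infty$. Near this fold, eliminate $n-1$ variables by the implicit function theorem and apply Weierstrass preparation. The CCSD equations become $y^2=\delta(H)$, where $d\delta\ne0$ because $\omega(\tv,\ell)\neq0$. Let $\Delta$ be a small connected piece of the smooth hypersurface $\delta=0$, on which the open conditions just imposed persist. The double root $\tv(H)$ and its left null vector $\ell(H)$ depend holomorphically on $H\in\Delta$. Differentiating $\opF_H(\tv(H))=0$ along $\Delta$ and multiplying by $\ell(H)$ gives
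\begin{equation}\label{eq:tangent}
T_H\Delta=\ker\omega(\tv(H),\ell(H)).
\end{equation}

Suppose that $\Delta\subset\Delta_\infty$. By dimension, the two sets coincide near some $H\in\Delta$. A subspace $L\subset\Delta_\infty$ through $H$ then lies in $T_H\Delta$. So $\omega(\tv(H),\ell(H))\in Y_\infty$, a contradiction. Hence almost every $H\in\Delta$ lies outside $\Delta_\infty$.

Suppose next that a second degenerate root exists on a subset of $\Delta$ of positive measure. The pairs $(H,\tv')$ in question form a countable union of complex manifolds. By Sard's theorem, one of them has a local holomorphic section $\tv'(H)\ne\tv(H)$ over an open subset of $\Delta$. Let $\ell'\ne0$ be a left null vector at $\tv'(H)$. Differentiating as before shows that $\omega(\tv'(H),\ell')$ vanishes on $T_H\Delta$. By Eq.~\eqref{eq:tangent}, it equals $\omega(\tv(H),\ell(H))$ after rescaling $\ell'$. This contradicts Step~3.

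We can thus choose $H\in\Delta\setminus\Delta_\infty$ whose other roots are all non-degenerate. A small loop around $\Delta$ at $H$ exchanges two roots, fixes the others, and fixes all $D$ eigenvalues. By Step~1, its conjugates realize every transposition of the roots, and they still fix the eigenvalues. Transpositions generate the symmetric group.
\end{proof}

\section{Homotopy I: Existence}\label{sec:I}

We return to arbitrary $\rho$. Call a Hermitian one-body operator $h$ \emph{admissible} if it has $D$ distinct eigenvalues on the FCI space and all its eigenstates overlap $\Phi_0$. For example, take the orbital matrix $Q\operatorname{diag}(2,4,\dots,2^{N+M})Q^\tp$ with $Q\in SO(N+M)$. Its $N$-electron spectrum is simple. The overlaps are minors of $Q$, none of which vanishes identically, so a dense set of $Q$ gives admissible operators.

\begin{theorem}\label{thm:exist}
Let $2\le\rho<\min(N,M)$, let $H$ be any operator on the FCI space, and let $h$ be admissible. Then $H+\varepsilon h$ has a connecting arc for all but finitely many $\varepsilon\in\CC$. Moreover, for every fixed interaction $W$, the operator $f+W$ has a connecting arc for a generic real symmetric one-body operator $f$.
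\end{theorem}

The idea is that the homotopy is trivial for $h$, for all eigenstates at once. When the interaction is switched on, singular values of $\lambda$ move through the plane, and we push the arc ahead of them.

\begin{proposition}\label{prop:transport}
Let $\Ls$ be a complex affine space of operators containing an admissible $h$. There is a non-empty Zariski-open $U\subset\Ls$, over which the non-degenerate zeros of $\opA_H$ and of $\opF_H$ form coverings, such that the following hold.
\begin{enumerate}
\item[(i)] Every $H\in U$ has a connecting arc.
\item[(ii)] Let $\sigma$ be a path in $U$ from $H$ to $H'$, and let $\sigma_\opA,\sigma_\opF$ denote continuation along $\sigma$ in the two coverings. If $\alpha$ is the assignment of a connecting arc for $H$, then $\sigma_\opF\circ\alpha\circ\sigma_\opA^{-1}$ is the assignment of a connecting arc for $H'$.
\end{enumerate}
\end{proposition}

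\begin{proof}
By parameter continuation, the non-degenerate zeros of $\opK_H(\cdot,\lambda)$ form a covering of $\{P(H,\lambda)\ne0\}$ for some non-zero polynomial $P$ on $\Ls\times\CC$. We may take $P$ square-free and divisible by $\lambda(\lambda-1)$. Its leading coefficient and its discriminant in $\lambda$ are then non-zero polynomials in $H$. Choose $U$ so that neither vanishes on it, and so that the non-degenerate zeros of $\opA_H$, $\opF_H$ and $\opK_H(\cdot,0)$ form coverings of $U$.

We prove (ii) first. We may assume that $\sigma$ is a smooth path $H_s$, $0\le s\le1$. The zeros $\lambda_j(s)$ of $P(H_s,\cdot)$ are smooth and distinct, and they include the constants $0$ and $1$. Let $\chi$ be a bump function on $\CC$ with $\chi(0)=1$ and sufficiently small support. The flow $\varphi_s$ of
\[
\sum_j\dot\lambda_j(s)\,\chi(\lambda-\lambda_j(s))
\]
consists of diffeomorphisms of $\CC$ with $\varphi_s(\lambda_j(0))=\lambda_j(s)$. In particular it fixes $0$ and $1$.

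Let $\gamma$ realize $\alpha$. Its solution paths extend to a neighborhood of the arc. After a small deformation, we may therefore assume that the interior of $\gamma$ avoids the $\lambda_j(0)$. For each fixed $u$, the path $s\mapsto(H_s,\varphi_s(\gamma(u)))$ lies entirely in $\{P\neq0\}$, in $U\times\{0\}$, or in $U\times\{1\}$. It thus has a unique lift $\tv_{(k)}(s,u)$ through non-degenerate zeros, starting at $\tv_{(k)}(u)$.

These lifts are continuous in $u$, including at $u=0,1$. Indeed, apply the implicit function theorem along the compact path $s\mapsto\tv_{(k)}(s,u_0)$. It yields a continuous family of non-degenerate zeros for all $s$ and all $u$ near $u_0$. This family agrees with $\tv_{(k)}(s,u)$ at $s=0$, and hence for all $s$ by uniqueness of lifts. The endpoints $\tv_{(k)}(s,1)$ and $\tv^0_{(k)}(s,0)$ are lifts of $\sigma$ in the coverings for $\opA$ and $\opF$, so they stay pairwise distinct. Therefore $\varphi_1\circ\gamma$ is a connecting arc for $H'$ with the stated assignment.

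For (i), note that the eigenstates of $h$ are Slater determinants that overlap $\Phi_0$. By Thouless' theorem~\cite{Thouless}, each is proportional to $e^{T}\Phi_0$ for some $\tv\in\VV_1$. These $D$ distinct amplitude vectors solve $\opK_h(\tv,\lambda)=0$ for every $\lambda$. The operator $e^{-T}he^T$ is one-body and has $\Phi_0$ as an eigenvector. It thus contains no term $a_a^\dagger a_i$ and never raises the excitation rank. With respect to $\VV^0\oplus\VV^\perp$, it follows that
\[
\opA_h'(\tv)=\begin{pmatrix}J_{00}&J_{0\perp}\\0&J_{\perp\perp}\end{pmatrix},\qquad
\partial_\tv\opK_h(\tv,\lambda)=\begin{pmatrix}J_{00}&\lambda J_{0\perp}\\0&J_{\perp\perp}\end{pmatrix}.
\]
The first matrix is invertible because the eigenvalue is simple. So the second is invertible for all $\lambda$.

For $H$ near $h$, these $D$ solutions persist as non-degenerate holomorphic solutions on $|\lambda|\le2$, with distinct components in $\VV^0$. Thus $[0,1]$ is a connecting arc for such $H$. The set $U$ is dense and path connected, so (ii) implies (i).
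\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Multiplying an operator by a non-zero scalar does not change its connecting arcs. Proposition~\ref{prop:transport} for $\Ls=h+\CC H$ gives a connecting arc for $h+gH$ for all but finitely many $g$. The first statement follows with $\varepsilon=1/g$.

For the second, let $\Ls$ consist of all $f+gW$ with $f$ a complex symmetric one-body operator and $g\in\CC$. For some $g_0\ne0$, the operator $g_0(f+W)$ lies in $U$ for generic $f$.
\end{proof}

\section{Homotopy II: Endpoints}\label{sec:II}

\subsection{Roots reached along complex arcs}

Consider the manifold of pairs $(H,\tv^0)\in\Hs\times\VV^0$ in which $\tv^0$ is a non-degenerate root. We call a root \emph{principal} if it lies in the connected component containing $\Dg^\circ\times\{0\}$. These are the analytic continuations of the perturbative CC solution. By Theorem~\ref{thm:mon}(a), every CCSD root of a generic operator in $\Hs$ is principal.

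\begin{theorem}\label{thm:all}
Let $2\le\rho<\min(N,M)$.
\begin{enumerate}
\item[(a)] Let $H$ be a generic real symmetric two-body Hamiltonian. For every eigenstate and every principal root, some connecting arc assigns that root to that eigenstate. For CCSD this applies to every root.
\item[(b)] Let $\rho=2$, and let $H$ be a generic Hermitian two-body Hamiltonian. Every injective map from the $D$ eigenstates to the CCSD roots is the assignment of a connecting arc.
\end{enumerate}
\end{theorem}

\begin{proof}
For (b), Proposition~\ref{prop:transport}(i) with $\Ls=\Ham$ gives one assignment $\alpha$. Any injective map has the form $\pi\circ\alpha$ for a permutation $\pi$ of the roots. Theorem~\ref{thm:mon}(b) provides a loop $\sigma$ with $\sigma_\opF=\pi$ and $\sigma_\opA=\mathrm{id}$. Now apply Proposition~\ref{prop:transport}(ii).

For (a), take $\Ls=\Hs$. In the proof of Proposition~\ref{prop:transport}, choose a real admissible $h$ close to a diagonal one-body operator in $\Dg^\circ$. One of its eigenstates then has amplitudes close to zero, and these form a principal root. Continuation preserves principal roots. So every $H\in U$ has an assignment that sends some eigenstate to a principal root. By Proposition~\ref{prop:transport}(ii), it suffices to show that loops act transitively on pairs consisting of a principal root and an eigenvalue. Equivalently, we must show that the manifold
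\[
\mathcal M=\{(H,\tv^0,E):H\in\Hs,\ \tv^0\text{ a principal root},\ E\text{ a simple eigenvalue}\}
\]
is connected.

Let $\mathcal M_\mu$ be the component containing the connected set $\{(H,0,E_\mu):H\in\Dg^\circ\}$. Every component is of this form. Indeed, within $U$ a principal root can be continued to the small root of an operator near $\Dg^\circ$, and the eigenvalue is carried along.

Say that $\mu\neq\nu$ are \emph{linked} if two conditions hold. First, the pair does not consist of $0$ and an excitation of rank at most $\rho$. Second, some real $J\in\Hs$ preserves the span of a list of determinants containing $\Phi_\mu$ and $\Phi_\nu$, and is tridiagonal on that list with non-zero entries next to the diagonal. We claim that $\mathcal M_\mu=\mathcal M_\nu$ for linked pairs.

Choose a real $H_0\in\Dg$ on the wall $E_\mu=E_\nu$ and on no other wall. By the first condition the zero root is non-degenerate. It therefore extends to a holomorphic principal root on a small ball $B\subset\Hs$ around $H_0$. On $B$, exactly two eigenvalues are close to $E_\mu(H_0)$. Suppose that $\mathcal M_\mu\neq\mathcal M_\nu$. Wherever these two eigenvalues differ, we can then label them $e_\mu,e_\nu$ by their components. Being bounded, these functions extend holomorphically to $B$. They equal $E_\mu,E_\nu$ on $B\cap\Dg$, and they are real at real operators.

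The difference $e_\mu-e_\nu$ changes sign along a short real segment in $\Dg$ that crosses the wall. It still changes sign after the segment is shifted by $\eta J$, for small real $\eta\ne0$. So it vanishes at a point of the shifted segment. By continuity, both eigenvalues belong to the tridiagonal block there. But a real symmetric tridiagonal matrix with non-zero entries next to the diagonal has simple spectrum. This contradiction proves the claim.

Two excited determinants that differ by moving one electron from $q$ to $p$ are linked by $J=a_p^\dagger a_q+a_q^\dagger a_p$. Such links join each excited determinant to a single, and they join all singles to one another. It remains to link $\Phi_0$ to an excited determinant.

Choose disjoint single excitations $X_1,\dots,X_{\rho+1}$. Let $\hat m_l$ be the occupation number of the particle created by $X_l$, and set $\hat m_0=1$ and $\hat m_{\rho+2}=0$. We use a two-body version of the domain-wall clock construction~\cite{Kitaev},
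\[
J=\sum_{l=1}^{\rho+1}(\hat m_{l-1}-\hat m_{l+1})(X_l+X_l^\tp).
\]
On $X_1\cdots X_j\Phi_0$, the factor $\hat m_{l-1}-\hat m_{l+1}$ equals one for $l\in\{j,j+1\}$ and vanishes otherwise. So $J$ has the required form on the list $j=0,\dots,\rho+1$. It links $\Phi_0$ to a determinant of rank $\rho+1$, and $\mathcal M$ is connected.
\end{proof}

\subsection{Divergence along the real interval}

The connecting arc in the preceding theorems cannot be required to be $[0,1]$.

\begin{proposition}\label{prop:real}
Let $N=M=3$ and $\rho=2$. There is a real symmetric two-body Hamiltonian $H$ such that every nearby Hermitian $H'\in\Ham$ has the following property. Its ground state is simple and overlaps $\Phi_0$. The corresponding zero of $\opK_{H'}(\cdot,1)$ continues non-degenerately, and hence uniquely, along $0<\lambda\le1$, and it diverges as $\lambda\to0$.
\end{proposition}

\begin{proof}
There is one triples amplitude, $z$. A two-body operator does not couple the triply excited determinant to $\Phi_0$, so the CC mapping is affine in $z$:
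\[
\Pi^0\opA_H(\tv)=\opF_H(\tv^0)+z\,\mathbf b_H(\tv^0),\qquad \Pi^\perp\opA_H(\tv)=p_H(\tv^0)+z\,q_H(\tv^0).
\]
For $\lambda\ne0$, the substitution $\zeta=\lambda z$ turns $\opK_H=0$ into
\begin{equation}\label{eq:zeta}
\opF_H(\tv^0)+\zeta\,\mathbf b_H(\tv^0)=0,\qquad \lambda\,p_H(\tv^0)+\zeta\,q_H(\tv^0)=0,
\end{equation}
and it preserves non-degeneracy.

Label the occupied orbitals $1,2,3$ and the virtual ones $4,5,6$. Put $X=X_{\{3,6\}}$, $Y=X_{\{1,2,4,5\}}$, and
\[
H=-(X+X^\tp)-(Y+Y^\tp)-8\hat n_4\hat n_6+\Lambda Q,\qquad
Q=(\hat n_3-\hat n_6)^2+\sum_{p\in\{1,2,5\}}(\hat n_p-\hat n_4)^2,
\]
with $\Lambda>0$ large. The diagonal operator $Q$ commutes with $X$ and $Y$. It vanishes on the $H$-invariant span of $\Phi_0,X\Phi_0,Y\Phi_0,XY\Phi_0$, and it is at least one on the other sixteen determinants.

For $T^0=xX+yY$, the system~\eqref{eq:zeta} reduces to
\[
x^2-1-\zeta=0,\qquad y^2-1-\zeta=0,\qquad -8\lambda xy+\zeta(2x+2y-8)=0 .
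\]
It has the solutions
\[
y=x,\qquad\zeta=x^2-1,\qquad\lambda(x)=\tfrac12(1-x^{-2})(x-2).
\]
On $[2,\infty)$ we have $\lambda'(x)>0$. Thus $\lambda$ increases from $0$ to $1$ on an interval $[2,x_*]$.

The Jacobian determinant of the three equations in $(x,y,\zeta)$ is $16x^3\lambda'(x)>0$ along this curve. The full Jacobian of Eq.~\eqref{eq:zeta} is block triangular. Its remaining block is $\Lambda Q$, restricted to the other sixteen determinants, plus a matrix that is bounded on the curve and independent of $\Lambda$. For large $\Lambda$, the curve therefore consists of non-degenerate zeros of Eq.~\eqref{eq:zeta} for all $0\le\lambda\le1$.

At $\lambda=1$, the eigenvector has the positive components $(1,x_*,x_*,2x_*^2-1)$. By the Perron--Frobenius theorem it is the simple ground state of the $4\times4$ block, and hence of $H$ for large $\Lambda$. At $\lambda=0$ we have $\zeta=3$.

By the implicit function theorem, this compact curve persists for $H'$ near $H$. It still starts at the ground state and still has $\zeta\ne0$ at $\lambda=0$. Hence $z=\zeta/\lambda$ diverges.
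\end{proof}

\section{Discussion}\label{sec:disc}

We have shown that the existence of KP paths is not a perturbative phenomenon. For any interaction strength and any truncation rank, a generic one-body perturbation allows all eigenstates to be continued together to distinct truncated roots. A complex parameter is needed, since the real path can diverge in a way that is stable under perturbation.

The results also bear on the use of the homotopy to select physical roots. For generic two-body Hamiltonians, every CCSD root is connected to every eigenstate, including the ground state. The existence of a complex connecting path therefore distinguishes no root from any other. A useful criterion must restrict the path, or bound it as the local theorem of~\cite{CL} does. On the computational side, Theorem~\ref{thm:mon} shows that all CCSD roots of a generic two-body Hamiltonian can be reached from the perturbative root by loops within the two-body family.

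Three questions remain open. We have not shown that all roots are principal when $\rho\ge3$. We have not shown that Theorem~\ref{thm:all}(b) holds for real symmetric Hamiltonians. Finally, our generic perturbations break spin and spatial symmetry, and a symmetry-adapted version would need a separate argument.

\end{document}
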